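\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title{Rational Weighted Hypersurfaces of Degree Nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Esser proved that there are families of rational quasismooth Fano weighted hypersurfaces, of degree more than twice the largest weight, in every dimension $n \geq 3$, and terminal ones for $n \geq 6$. We give a short proof using a single series of examples, with degree $9$ and weights $2$ and $3$. Their rationality comes from projecting a quartic away from a triple point. The same argument gives terminal examples in dimensions $4$ and $5$, the remaining cases of a question of T. Okada.
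\end{abstract}

\maketitle

\section{Introduction}

A complex variety is \textit{rational} if it is birational to a projective space. For a hypersurface, the easiest way to prove rationality is to solve its equation for a variable that occurs linearly. In weighted projective space, this method applies to a quasismooth $X_d \subset \PP(a_0,\ldots,a_{n+1})$ whenever
\begin{equation}
\label{eq:low} \tag{I}
d < 2a_i \text{ for some } i, \quad \text{or} \quad d = 2a_i = 2a_j \text{ for some } i \neq j.
\end{equation}
For very general terminal Fano threefold hypersurfaces, \eqref{eq:low} is also necessary for rationality, by work of C. H. Clemens and P. Griffiths \cite{CG}, I. Cheltsov and J. Park \cite{CP}, and T. Okada \cite{Okada}. This led Okada to the following problem.

\begin{question}[{\cite[Question 1.3]{Okada}}]
\label{q:main}
Is there a family of quasismooth terminal weighted hypersurfaces of dimension $n \geq 3$ that fails \eqref{eq:low}, but whose very general member is rational?
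\end{question}

L. Esser \cite[Theorem 1.2]{Esser} showed that for each $n \geq 3$ one can choose weights and a degree $d > 2\max_i a_i$ so that quasismooth hypersurfaces exist and all of them are rational klt Fano varieties, terminal if $n \geq 6$. His main examples are loop hypersurfaces, which are rational by a theorem of J. Koll\'ar \cite[Section 5]{Kollar} that he extends to Delsarte equations. Their weights grow exponentially with $n$, and terminality is verified by graphing sums of fractional parts for $n \geq 8$ and by computer for $n = 7$. He also points out a shorter route for $n \geq 7$ \cite[Remark 4.4]{Esser}, through hypersurfaces of degree $12$ with weights $3$ and $4$. These are rational by a result of M. Artebani and M. Chitayat \cite[Proposition 3.6]{Chitayat}. Neither series is terminal for $n = 6$. That case uses a further family, of degree $23$, together with a toric quadric bundle construction and its own singularity computation.

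We prove all of Esser's theorem with one series of examples. Here $a^{(k)}$ stands for $k$ copies of $a$.

\begin{theorem}
\label{thm:main}
Let $n \geq 3$, $k = \lfloor n/2 \rfloor + 1$, and $\ell = \lceil n/2 \rceil + 1$. There exist quasismooth hypersurfaces
$$X_9 \subset \PP(2^{(k)},3^{(\ell)}),$$
and every one of them is a well-formed rational klt Fano variety of dimension $n$. For $n \geq 6$, every one of them is terminal.
\end{theorem}

Since $9 > 2 \cdot 3$, this implies Esser's statement. No dimension needs separate treatment, and the only singularities that occur are quotients by groups of order $2$ and $3$. Rationality follows from a numerical criterion, Proposition \ref{prop:ratl}: it is enough that all weights lie strictly between $d/5$ and $d/2$ and that two of them differ by $1$.

The criterion also reaches dimensions $4$ and $5$, which were left open in \cite{Esser} and in which I know of no earlier examples. The next result is not used in the proof of Theorem \ref{thm:main}.

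\begin{theorem}
\label{thm:low}
Each of the families
$$X_{43} \subset \PP(9,10,11,13,16,17), \qquad X_{19} \subset \PP(4,4,5,5,6,7,7)$$
has quasismooth members, and all such members are well-formed rational terminal Fano varieties. Hence Question \ref{q:main} has a positive answer in every dimension $n \geq 4$.
\end{theorem}

The geometry behind the criterion is classical: a hypersurface of degree $e$ with a point of multiplicity $e-1$ is parametrized by the lines through that point. In toric terms, a Newton polytope of lattice width one gives a rational hypersurface (compare \cite[Example 3.8]{NO}). The Artebani--Chitayat construction is another instance of this principle, and it is the closest precedent for our argument. What we add is the numerical criterion and the choice of weights.

Section \ref{sect:prelim} recalls standard facts about weighted hypersurfaces, and Section \ref{sect:ratl} proves the rationality criterion. Section \ref{sect:ex} contains the proofs of the two theorems. No result of \cite{Esser} is used, and no step requires a computer.

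\section{Preliminaries}
\label{sect:prelim}

We work over $\C$. The weighted projective space $\PP = \PP(a_0,\ldots,a_{n+1})$ is the quotient of $\A^{n+2} \setminus \{0\}$ by the action $\lambda \cdot (x_i) = (\lambda^{a_i}x_i)$ of $\C^*$. It is \textit{well-formed} if any $n+1$ of the weights have gcd $1$, as is the case in all our examples.

Let $X = X_d \subset \PP$ be defined by a polynomial $f$ of weighted degree $d$, with $n \geq 1$. We call $X$ \textit{quasismooth} if $f$ has no critical point in $\A^{n+2} \setminus \{0\}$. Such an $X$ is irreducible, since two nonconstant factors of $f$ would have a common zero away from the origin, and this would be a critical point.

Suppose that $\PP$ is well-formed, $X$ is quasismooth, $n \geq 3$, and $d$ is not one of the weights. Then $X$ is \textit{well-formed}, meaning that the singular locus of $\PP$ meets $X$ in codimension at least $2$ in $X$, and $K_X = \mathcal{O}_X(d - \sum_i a_i)$ \cite[Theorem 6.17 and Section 6.14]{IF}. In particular, $-K_X$ is ample when $\sum_i a_i > d$.

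We write $\frac{1}{r}(c_1,\ldots,c_n)$ for the germ at the origin of $\A^n/\mu_r$, where $\mu_r$ acts with weights $c_1,\ldots,c_n$. Like all quotient singularities, it is klt. The following description of the singularities of $X$ is standard (see \cite[Proposition 2.6]{ETW}).

\begin{lemma}
\label{lem:type}
Let $p$ be a point of a quasismooth $X_d$, and let $r$ be the gcd of the weights of the coordinates that are nonzero at $p$. Then the germ of $X$ at $p$ is analytically isomorphic to $\frac{1}{r}(c_1,\ldots,c_n)$, where the $c_j$ are the weights that remain after deleting two of them, one congruent to $0$ and one congruent to $d$ modulo $r$.
\end{lemma}

\begin{proof}
Lift $p$ to a point $\tilde p \in \A^{n+2}$ with some coordinate $x_i = 1$. Its stabilizer is $\mu_r$, and near $p$ the variety $X$ is the quotient of the slice $\{x_i = 1,\ f = 0\}$ by $\mu_r$. At $\tilde p$, the differential $df$ is nonzero and vanishes on the orbit direction, while $dx_i$ does not vanish on it. So the slice is smooth there, and its tangent space is the kernel of the surjection $(dx_i,df) \colon \C^{n+2} \to \C^2$. This map is $\mu_r$-equivariant for the weights $(0,d)$ on the target. The lemma follows because a finite group action can be linearized at a smooth fixed point.
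\end{proof}

We test terminality with the Reid--Tai criterion, in which $\{x\}$ is the fractional part of $x$.

\begin{theorem}[{\cite[Theorem 4.11]{Reid}}]
\label{thm:RT}
Suppose that at least two of the $c_j$ are prime to $r$, so that $\mu_r$ acts freely in codimension $1$. Then $\frac{1}{r}(c_1,\ldots,c_n)$ is terminal if and only if $\sum_j \{ic_j/r\} > 1$ for $i = 1,\ldots,r-1$.
\end{theorem}

\section{A rationality criterion}
\label{sect:ratl}

\begin{proposition}
\label{prop:ratl}
Let $X_d \subset \PP(a_0,\ldots,a_{n+1})$ be quasismooth. If $d/5 < a_i < d/2$ for all $i$ and two of the weights differ by $1$, then $X$ is rational.
\end{proposition}

\begin{proof}
By the bounds on the weights, each monomial of $f$ is a product of three or four variables. Write $f = f_3 + f_4$, where $f_e$ has ordinary degree $e$.

Both parts are nonzero. Indeed, suppose that $f = f_e$. The $i$th coordinate point is not a critical point, so $f$ contains a monomial $x_i^{e-1}x_j$, possibly with $j = i$. Applying this to the largest weight $M$ and the smallest weight $m$ gives $(e-1)M + m \leq d \leq (e-1)m + M$. This is impossible, as $e \geq 3$ and $M > m$.

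Order the weights so that $a_1 = a_0 + 1$. Then $x_1/x_0$ has weight $1$, so each orbit with $x_0x_1 \neq 0$ has exactly one point with $x_0 = x_1$, obtained by acting with $\lambda = x_0/x_1$. Thus
$$(t,u_1,\ldots,u_n) \longmapsto [t : t : tu_1 : \cdots : tu_n]$$
is an isomorphism from $\C^* \times \A^n$ to the dense open set $\{x_0x_1 \neq 0\} \subset \PP$. On this chart $f_e$ becomes $t^e g_e(u)$, where $g_e(u) = f_e(1,1,u)$. Each $f_e$ is a nonzero weighted homogeneous polynomial, so it does not vanish on the whole chart, and hence $g_e \neq 0$. The equation of $X$ is now
$$g_3(u) + t\,g_4(u) = 0.$$
Therefore the graph of $t = -g_3/g_4$ over $\{g_3g_4 \neq 0\} \subset \A^n$ is a nonempty open subset of the irreducible variety $X$.
\end{proof}

Geometrically, the hyperplane $\{x_0 = x_1\}$ cuts the affine cone over $X$ in a quartic birational to $X$. The origin is a triple point of this quartic, and we have projected from it.

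\section{Terminal examples}
\label{sect:ex}

\subsection{Hypersurfaces of degree nine}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $k + \ell = n+2$, $2 \leq k \leq \ell$, and $\ell \geq 3$. Let $x_1,\ldots,x_k$ have weight $2$ and $y_1,\ldots,y_\ell$ have weight $3$. The polynomial
$$\sum_{i=1}^{k} (x_i^3y_i + y_i^3) + \sum_{i=k+1}^{\ell} y_i^3$$
has weighted degree $9$. It defines a quasismooth hypersurface, because the summands involve disjoint sets of variables and neither $x^3y + y^3$ nor $y^3$ has a nonzero critical point.

Now let $X$ be any quasismooth hypersurface of degree $9$. It is rational by Proposition \ref{prop:ratl}, since $9/5 < 2 < 3 < 9/2$. It is well-formed, and $-K_X$ is ample since $2k + 3\ell > 9$. By Lemma \ref{lem:type}, each of its singular points has type
$$\tfrac{1}{2}(1^{(\ell-1)},0^{(k-1)}) \qquad \text{or} \qquad \tfrac{1}{3}(2^{(k)},0^{(\ell-2)}),$$
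so $X$ is klt. The smallest sums in Theorem \ref{thm:RT} for these two types are $(\ell-1)/2$ and $k/3$. If $n \geq 6$, then $\ell \geq k \geq 4$, so both exceed $1$ and $X$ is terminal.
\end{proof}

\subsection{Dimensions four and five}

For these two cases we need two familiar observations. The first is the quasismoothness of loop polynomials. The second is a terminal version of \cite[Lemma 2.11]{ETW}.

\begin{lemma}
\label{lem:loop}
Let $s \geq 2$ and $b_i \geq 2$ for $i \in \Z/s$. The only critical point of $g = \sum_{i \in \Z/s} z_i^{b_i}z_{i+1}$ is the origin.
\end{lemma}

\begin{proof}
Put $m_i = z_i^{b_i}z_{i+1}$. At a critical point, $0 = z_i\,\partial g/\partial z_i = b_im_i + m_{i-1}$ for every $i$. Hence $|m_0| = b_0 \cdots b_{s-1}|m_0|$, so $m_0 = 0$ and some $z_i$ vanishes. Then $\partial g/\partial z_i = z_{i-1}^{b_{i-1}}$, so $z_{i-1}$ vanishes too, and so on around the loop.
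\end{proof}

\begin{lemma}
\label{lem:split}
Suppose that the list $c_1,\ldots,c_n$ can be split into two parts, each containing an entry prime to $r$, so that the sum of the first part is divisible by $r$. Then $\frac{1}{r}(c_1,\ldots,c_n)$ is terminal.
\end{lemma}

\begin{proof}
In each sum of Theorem \ref{thm:RT}, the first part contributes a positive integer and the second part contributes a positive number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We first exhibit quasismooth members. In degree $43$, index the variables by their weights and apply Lemma \ref{lem:loop} to
$$x_9^3x_{16} + x_{16}^2x_{11} + x_{11}^3x_{10} + x_{10}^3x_{13} + x_{13}^2x_{17} + x_{17}^2x_9.$$

In degree $19$, let $x,x'$ have weight $4$, let $y,y'$ have weight $5$, let $z,z'$ have weight $7$, and let $w$ have weight $6$. For a general $c \in \C^*$, put
$$g(x,y,z) = x^3z + z^2y + y^3x, \qquad h = g(x,y,z) + w^2z + c\,wx^2y.$$
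We claim that $h + g(x',y',z')$ defines a quasismooth hypersurface. By Lemma \ref{lem:loop}, it is enough to show that $h$ has no critical point with $w \neq 0$. Such a point lies on $\{h = 0\}$ by Euler's formula, so Bertini's theorem for the pencil parametrized by $c$ forces $xy = 0$. The equations
\begin{align*}
h_w &= 2wz + cx^2y = 0, & h_x &= 3x^2z + y^3 + 2cwxy = 0, \\
h_y &= z^2 + 3xy^2 + cwx^2 = 0, & h_z &= x^3 + 2yz + w^2 = 0
\end{align*}
then give in turn $z = 0$, $y = 0$, $x = 0$, and $w = 0$, a contradiction.

Let $X$ be any quasismooth member of either family. Proposition \ref{prop:ratl} shows that $X$ is rational, since $43/5 < 9 < 17 < 43/2$ and $19/5 < 4 < 7 < 19/2$, and each list contains two consecutive weights. It is well-formed, and $-K_X$ is ample because the weights add up to $76$ and $38$, respectively.

It remains to prove terminality. For each weight $a$, the table below gives another weight $a' \equiv d \pmod a$ and splits the remaining weights into two parts. In each row the sum of the first part is divisible by $a$, and both parts begin with an entry prime to $a$.
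$$
\begin{array}{c|c|c|l|l}
d & a & a' & \text{first part} & \text{second part} \\ \hline
43 & 9 & 16 & 10,\ 17 & 11,\ 13 \\
 & 10 & 13 & 9,\ 11 & 17,\ 16 \\
 & 11 & 10 & 9,\ 13 & 16,\ 17 \\
 & 13 & 17 & 10,\ 16 & 9,\ 11 \\
 & 16 & 11 & 9,\ 10,\ 13 & 17 \\
 & 17 & 9 & 10,\ 11,\ 13 & 16 \\ \hline
19 & 4 & 7 & 5,\ 7 & 5,\ 4,\ 6 \\
 & 5 & 4 & 4,\ 6 & 7,\ 7,\ 5 \\
 & 6 & 7 & 5,\ 7 & 5,\ 4,\ 4 \\
 & 7 & 5 & 4,\ 4,\ 6 & 5,\ 7
\end{array}
$$
At any point of $X$, the number $r$ in Lemma \ref{lem:type} divides some weight $a$. Then $a \equiv 0$ and $a' \equiv d$ modulo $r$, so the last two columns of the row for $a$ list the type of the singularity. The stated properties of that row hold modulo $r$ as well, and Lemma \ref{lem:split} shows that the point is terminal.

In both families $d$ is more than twice the largest weight. Together with Theorem \ref{thm:main}, this answers Question \ref{q:main} for all $n \geq 4$.
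\end{proof}

\begin{remark}
Proposition \ref{prop:ratl} also applies to the earlier examples $X_{12} \subset \PP(3^{(\ell)},4^{(k)})$ and $X_{23} \subset \PP(5^{(2)},7^{(2)},8^{(2)},9^{(2)})$ from \cite[Section 4]{Esser}. So these too are birational to quartics with a triple point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CP} I. Cheltsov and J. Park, \textit{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017), no. 1167.

\bibitem{Chitayat} M. Chitayat, \textit{Rationality of weighted hypersurfaces of special degree}, J. Algebra \textbf{665} (2025), 7--29.

\bibitem{CG} C. H. Clemens and P. Griffiths, \textit{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem{Esser} L. Esser, \textit{Rational weighted projective hypersurfaces}, arXiv:2409.01333 (2024).

\bibitem{ETW} L. Esser, B. Totaro, and C. Wang, \textit{Varieties of general type with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 288--309.

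\bibitem{IF} A. R. Iano-Fletcher, \textit{Working with weighted complete intersections}, in Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem{Kollar} J. Koll\'ar, \textit{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem{NO} J. Nicaise and J. C. Ottem, \textit{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem{Okada} T. Okada, \textit{Stable rationality of orbifold Fano 3-fold hypersurfaces}, J. Algebraic Geom. \textbf{28} (2019), 99--138.

\bibitem{Reid} M. Reid, \textit{Young person's guide to canonical singularities}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\end{thebibliography}

\end{document}
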